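# MILNOR INVARIANTS OF PLAT-CLOSURES DO NOT CONTROL FINITE TYPE INVARIANTS OF ORDER FOUR

Claude

*Autonomous unpublished manuscript*

## Introduction

There are two standard ways to measure how close a link is to being trivial. One asks up to what order its finite type invariants agree with those of the unlink ([B-L], [BN1]). The other asks how deep its longitudes lie in the lower central series $G_L=G_L^{(1)}\supset G_L^{(2)}\supset\cdots$ of the link group. The longitudes lie in $G_L^{(r)}$ exactly when Milnor's $\bar\mu$-invariants of length $\le r$ vanish ([M]). For string links the two theories are tied together by work of Bar-Natan and Lin ([BN2], [Li]).

In [K-L1], Kalfagianni and Lin compare the two measures for $n$-component, $n$-bridge links, that is, for plat-closures of pure braids. Write $U^n$ for the $n$-component unlink. Their Theorem 1 asserts the following for all $n$ and $m$.

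> $(*)$ *If the longitudes of an $n$-component, $n$-bridge link $L$ lie in $G_L^{(m+2)}$, then $f(L)=f(U^n)$ for every finite type invariant $f$ of order $\le m$.*

This note began as an attempt to simplify the proof of $(*)$. **There is no proof at full strength, because $(*)$ is false whenever $n\ge2$ and $m\ge4$.** We give counterexamples, and we prove $(*)$ in all the remaining cases.

**Theorem 1.** *a) For every $n\ge2$ and every $r$, there is an $n$-component, $n$-bridge link $L$ whose longitudes lie in $G_L^{(r)}$ and which is distinguished from $U^n$ by an invariant of order four.*

*b) Let $m\le3$, and let $L$ be a link with $n$ unknotted components, for instance an $n$-component, $n$-bridge link. If its $\bar\mu$-invariants of length $\le m+1$ vanish, then $f(L)=f(U^n)$ for every $f$ of order $\le m$.*

Part a) shows that $(*)$ cannot be repaired by replacing $m+2$ with a larger function of $m$ and $n$. The link has to depend on $r$, since Cochran [C2] proved that a pure plat-closure with all $\bar\mu$-invariants zero is trivial. We know of no earlier counterexample to $(*)$. Part b) rests on the description of link invariants of orders two and three, due to H. Murakami [Mu] and to Kanenobu, Miyazawa and Tani [K-M-T]. We prove the part of that description that we use.

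The counterexamples come from one operation: follow a 4-braid by its mirror image. Repeating it produces the Thue–Morse pattern, whose use for cancelling leading terms goes back to Prouhet [P]. Each repetition cancels the leading term of the relator of the link group, so the longitudes sink in the lower central series. In Jones's two-dimensional braid representation, the same operation doubles an off-diagonal term of order two. That representation is unitary, so the diagonal entry, which is the normalized Jones polynomial, must change in order four.

In §1 we describe the invariants of order at most three. In §2 we construct the examples and study their groups and Jones polynomials; this does not use Proposition 1.2. In §3 we deduce Theorem 1 and locate the step of [K-L1] that fails.

## 1. Link invariants of low order

Links are oriented and their components $L_1,\dots,L_n$ are ordered. As in [K-L1], invariants take rational values. They extend to singular links by the rule $f(L_\times)=f(L_+)-f(L_-)$.

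**Definition 1.1.** *An invariant has order $\le m$ if it vanishes on all singular links with $m+1$ double points. The space of such invariants is denoted by $\mathcal F_m$.*

The linking numbers $\lambda_{ij}$ lie in $\mathcal F_1$. The coefficient $\nabla_d$ of $z^d$ in the Conway polynomial lies in $\mathcal F_d$. If $V_L(t)$ is the Jones polynomial and

$$\frac{V_L(e^h)}{V_{U^n}(e^h)}=1+\sum_{d\ge1}J_d(L)\,h^d,\tag{1}$$

then $J_d\in\mathcal F_d$ ([B-L], [BN1]). Clearly $J_d(U^n)=0$.

On singular links with $m$ double points, an invariant $f\in\mathcal F_m$ depends only on the chord diagram. The resulting function $w$ of diagrams is its *weight system*, and $w=0$ exactly when $f\in\mathcal F_{m-1}$. It satisfies two relations ([BN1]).

* (1T) The weight is zero if some chord is *isolated*, meaning that its ends are adjacent on a circle.
* (4T) Fix a chord with ends $P,Q$. Place one end of another chord just before or just after $P$ or $Q$, keeping all other ends fixed. Then $w(P_-)-w(P_+)+w(Q_-)-w(Q_+)=0$.

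**Proposition 1.2.** (Compare [Mu], [K-M-T].) *For $m\le3$, every $f\in\mathcal F_m$ is, on $n$-component links, a linear combination of*

1. *invariants that depend only on the knot type of one component;*
2. *the invariants $\nabla_3(L_i\cup L_j)$;*
3. *the products $\nabla_2(L_i)\lambda_{pq}$;*
4. *monomials in the linking numbers, including constants.*

*The second and third kinds are needed only when $m=3$.*

*Proof.* We induct on $m$. Invariants of order zero are constant, so let $1\le m\le3$ and let $w$ be the weight system of $f$.

Call a chord *pendant* if one of its ends, say $Q$, is the only chord end on its circle. For such a chord the diagrams $Q_-$ and $Q_+$ in (4T) coincide. Hence its other end can slide around its circle without changing $w$. Call a chord *internal* if both its ends are on one circle. We list the diagrams with $m$ chords, none of them isolated.

Suppose first that no chord is internal. Form the multigraph whose vertices are the circles and whose edges are the chords. It determines the diagram unless some circle carries three ends, and in that case it allows at most two diagrams. If the three chords do not all lead to the same second circle, one of them is pendant, and the two diagrams have equal weight. Otherwise we have the two diagrams $T_{ij},T'_{ij}$ with three chords between circles $i$ and $j$.

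Suppose next that circle $i$ has an internal chord. It then carries at least four of the at most six ends, so no other circle has one. There are three possibilities.

* All chords are internal to circle $i$.
* Two chords are internal, and a third joins distinct circles $p,q$, one of which may be $i$. The internal chords cross, since otherwise one is isolated. This determines the diagram, which we call $X_{i,pq}$.
* One chord is internal, and two others leave circle $i$ on opposite sides of it. If they lead to different circles they are pendant, and sliding one of them gives weight zero by (1T). Otherwise both lead to a circle $j$, and we call the diagram $D_{ij}$.

Now take two chords between circles $i$ and $j$, and a third chord with one end fixed on circle $i$. Apply (4T), moving its other end around the ends of one of the first two chords. The four diagrams are $T_{ij}$, $T'_{ij}$, $D_{ij}$ and one with an isolated chord. The same holds with $i$ and $j$ exchanged, so

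$$w(T_{ij})-w(T'_{ij})=\pm w(D_{ij})=\pm w(D_{ji}).$$

Thus $w$ is determined by its values on four families:

1. the diagrams with all chords on one circle;
2. the $D_{ij}$ with $i<j$;
3. the $X_{i,pq}$;
4. one chosen diagram for each loopless multigraph with $m$ edges.

We make these values zero in turn by subtracting invariants from $f$.

For the first family, subtract $f(L_i\sqcup U^{n-1})$ for each $i$, where $L_i$ keeps its label in the split union. This invariant has weight $w$ on diagrams supported on circle $i$, and weight zero on all others.

For the second, use $\nabla_3(L_i\cup L_j)$. By the Conway skein relation, its weight is $1$ if all chord ends lie on circles $i,j$ and smoothing the chords turns these two circles into one. Otherwise its weight is $0$. So it is $1$ on $D_{ij}$ and $0$ on the other diagrams of the first two families.

For the third, use $\nabla_2(L_i)\lambda_{pq}$. By the product rule for weight systems, it is $1$ on $X_{i,pq}$ and $0$ on the other diagrams of the first three families.

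For the fourth, use the monomials of degree $m$ in the $\lambda_{pq}$. Each has non-zero weight exactly on the diagrams with the corresponding multigraph.

What remains lies in $\mathcal F_{m-1}$. The second and third families are empty when $m<3$, which gives the last assertion. ∎

## 2. A sequence of pure 4-plats

### 2a. Preliminaries

In the braid group on four strings put $a=\sigma_1^2$ and $b=\sigma_2^2$. For a word $\beta$ in $a^{\pm1},b^{\pm1}$, let $L(\beta)$ be its plat-closure: at both ends, string 1 is joined to string 2 and string 3 to string 4. We orient adjacent strings oppositely. Since $\beta$ is pure, $L(\beta)$ is a 2-component, 2-bridge link.

Let $\bar\beta$ be the mirror image of $\beta$, obtained by inverting each letter and keeping the order of the letters.

**Definition 2.1.** *Put $\beta_0=ab$ and $\beta_{k+1}=\beta_k\bar\beta_k$.*

For example,

$$\beta_1=aba^{-1}b^{-1},\qquad \beta_2=aba^{-1}b^{-1}\,a^{-1}b^{-1}ab.$$

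We recall how to read off the link group (see [B]). A level sphere punctured by the four strings has fundamental group

$$E=\langle g_1,g_2,g_3,g_4\mid g_1g_2g_3g_4\rangle .$$

Put $c=g_1g_2$ and $d=g_2g_3$. Braids act on $E$ by Artin's automorphisms, with $(\alpha\beta)(g)=\alpha(\beta(g))$. Explicitly,

$$a(g_i)=cg_ic^{-1}\quad(i=1,2),\qquad b(g_i)=dg_id^{-1}\quad(i=2,3),$$

and each of $a,b$ fixes the two remaining generators. In particular every word $\beta$ acts trivially on $H_1(E)$.

The two caps at one end of the plat kill $c$ and $g_3g_4=c^{-1}$. Those at the other end kill $\beta(c)^{\pm1}$. By van Kampen's theorem, $G_{L(\beta)}$ is the quotient of $E$ by the relations $c=\beta(c)=1$.

The group $E$ is free on $c$, $x=g_2$ and $y=g_3$. Let $F\subset E$ be the free group on $x,y$, and let $\rho:E\to F$ be the retraction that kills $c$. Then $\rho(g_1)=x^{-1}$, $\rho(g_4)=y^{-1}$, and

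$$G_{L(\beta)}=\langle x,y\mid R(\beta)\rangle,\qquad R(\beta)=\rho(\beta(c)).\tag{2}$$

Here $x$ and $y$ are meridians of the two components. Since $\beta$ acts trivially on $H_1(E)$, we always have $R(\beta)\in F^{(2)}$.

### 2b. Plat-closures and the lower central series

The next lemma is a version, for relators, of the additivity of the first non-vanishing $\bar\mu$-invariants under band sum ([C1], [Kr]). The one after it reflects the classical invertibility of 2-bridge links. We prove both directly.

**Lemma 2.2.** *If $R(\alpha)$ and $R(\beta)$ lie in $F^{(r)}$, then*

$$R(\alpha\beta)\equiv R(\alpha)R(\beta)\pmod{F^{(r+1)}}.$$

*Proof.* Write $\beta(c)=\nu R(\beta)$. Then $\nu\in\ker\rho$, so $\nu$ is a product of conjugates of $c^{\pm1}$. The exponents add up to $1$, because $\beta(c)$ is homologous to $c$. Applying $\rho\alpha$ gives

$$R(\alpha\beta)=\rho\alpha(\nu)\cdot\rho\alpha(R(\beta)).$$

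The first factor is a product of conjugates of $R(\alpha)^{\pm1}$ with exponent sum $1$. Since $R(\alpha)$ is central modulo $F^{(r+1)}$, this factor is congruent to $R(\alpha)$.

The restriction of $\rho\alpha$ to $F$ is an endomorphism inducing the identity on $H_1(F)$. It therefore induces the identity on $F^{(r)}/F^{(r+1)}$, and the second factor is congruent to $R(\beta)$. ∎

**Lemma 2.3.** *The element $R(\bar\beta)$ is conjugate in $F$ to $R(\beta)^{-1}$.*

*Proof.* Define

$$\theta:\quad g_1\mapsto g_2^{-1},\quad g_2\mapsto g_1^{-1},\quad g_3\mapsto g_4^{-1},\quad g_4\mapsto g_3^{-1}.$$

This inverts both $g_1g_2$ and $g_3g_4$, so it defines an involution of $E$. We have

$$\rho\theta=\rho,\qquad\theta(c)=c^{-1},\qquad\theta(d)=(g_4g_1)^{-1}=d.$$

The automorphism $\theta a\theta$ sends $g_i$ to $c^{-1}g_ic$ for $i=1,2$ and fixes $g_3,g_4$. So it equals $a^{-1}$.

The automorphism $\theta b\theta$ sends $g_i$ to $dg_id^{-1}$ for $i=1,4$ and fixes $g_2,g_3$. So it equals $g\mapsto d\,b^{-1}(g)\,d^{-1}$.

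It follows that $\bar\beta$ and $\theta\beta\theta$ differ by an inner automorphism of $E$. Hence $R(\bar\beta)$ is conjugate to $\rho\theta\beta\theta(c)=\rho\beta(c^{-1})=R(\beta)^{-1}$. ∎

**Proposition 2.4.** *The longitudes of $L=L(\beta_k)$ lie in $G_L^{(k+1)}$.*

*Proof.* If $R(\beta)\in F^{(r)}$, the two lemmas give

$$R(\beta\bar\beta)\equiv R(\beta)R(\beta)^{-1}=1\pmod{F^{(r+1)}}.$$

Starting from $R(\beta_0)\in F^{(2)}$, we obtain $R(\beta_k)\in F^{(k+2)}$.

Let $W\in F$ represent the zero-framed longitude associated with the meridian $x$. The exponent sum of $x$ in $W$ is zero. Since meridian and longitude commute in $G_L$, presentation (2) shows that $[x,W]\in F^{(k+2)}$.

We use the Magnus expansion $x\mapsto1+X$, $y\mapsto1+Y$. An element lies in $F^{(r)}$ exactly when its expansion is $1$ modulo terms of degree $\ge r$ ([M-K-S, Chapter 5]).

Suppose $W\notin F^{(k+1)}$. Then $W=1+P+(\text{higher terms})$, where $P\ne0$ is homogeneous of degree $j$ and $1\le j\le k$. Comparing $xW$ with $Wx$ in degree $j+1$ gives $XP=PX$, so $P$ is a scalar multiple of $X^j$. But setting $Y=0$ sends $W$ to $1$, because its exponent sum in $x$ is zero. So $P=0$, a contradiction.

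The same argument applies to the other component. ∎

### 2c. Plat-closures and the Jones polynomial

We use Jones's representation [J], in the form given by Kauffman's bracket [Ka].

**Proposition 2.5.** *For every $k\ge1$,*

$$J_4(L(\beta_k))=-\tfrac32\cdot4^{k-1}.$$

*Proof.* Both $a$ and $b$ have exponent sum zero in $\beta_k$, so the plat diagram has writhe zero. Its Jones polynomial is therefore its bracket, with $t^{1/2}=A^{-2}$. Put $\delta=-A^2-A^{-2}=V_{U^2}$.

Cap off one end of a 4-braid and expand by the bracket relations. The result is a linear combination of the two crossingless pairings $u_1=(12)(34)$ and $u_2=(23)(14)$. For $j=1,2$, the generator $\sigma_j$ acts on their span as $A+A^{-1}e_j$, where

$$e_1u_1=\delta u_1,\qquad e_1u_2=u_1,\qquad e_2u_1=u_2,\qquad e_2u_2=\delta u_2.$$

Capping off the other end and dividing by $V_{U^2}$ is the linear functional $u_1\mapsto1$, $u_2\mapsto\delta^{-1}$.

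Take $A=e^{-i\phi/4}$ with $\phi$ real and small. Then $t=e^{i\phi}$ and $\delta=-2\cos(\phi/2)$. Identify the span with $\mathbb C^2$ by

$$u_1=(1,0),\qquad u_2=\big(\delta^{-1},\sqrt{1-\delta^{-2}}\,\big).$$

These are real unit vectors. The functional above becomes the first coordinate, and $e_j/\delta$ becomes the orthogonal projection onto $u_j$. So if $M_k(\phi)$ is the matrix of $\beta_k$, then

$$V_{L(\beta_k)}(e^{i\phi})\big/V_{U^2}(e^{i\phi})=M_k(\phi)_{11}.\tag{3}$$

The operator $\sigma_j$ has eigenvalue $-A^{-3}$ on $u_j$ and eigenvalue $A$ on the orthogonal line. Hence

$$A^2\sigma_j^2=\exp(i\phi S_j),\qquad S_j=2e_j/\delta-I.$$

The matrices $S_j$ are real, symmetric and even in $\phi$. The scalars $A^{\pm2}$ cancel in $\beta_k$. It follows that $M_k(\phi)$ is unitary, and that

$$M_1(\phi)=e^{i\phi S_1}e^{i\phi S_2}e^{-i\phi S_1}e^{-i\phi S_2},\qquad M_{k+1}(\phi)=M_k(\phi)M_k(-\phi).$$

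In particular $M_1=I-\phi^2(S_1S_2-S_2S_1)+O(\phi^3)$. At $\phi=0$ we have

$$S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_2=\frac12\begin{pmatrix}-1&-\sqrt3\\-\sqrt3&1\end{pmatrix}.$$

Each step of the recursion doubles the $\phi^2$ term, so

$$M_k(\phi)=I+2^{k-1}\sqrt3\,\phi^2\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(\phi^3).\tag{4}$$

By (1), (3) and (4), the link $L(\beta_k)$ has $J_1=J_2=0$, and

$$M_k(\phi)_{11}=1-iJ_3\phi^3+J_4\phi^4+O(\phi^5)$$

with $J_3,J_4$ real. The first column of $M_k(\phi)$ has length one. Therefore

$$1=|M_k(\phi)_{11}|^2+|M_k(\phi)_{21}|^2=1+\big(2J_4+3\cdot4^{k-1}\big)\phi^4+O(\phi^5),$$

which gives the stated value. ∎

### 2d. An example

The first case of Proposition 2.5 can be checked against the tables. The link $L(\beta_1)$ is the Whitehead link. Up to replacing $t$ by $t^{-1}$, which does not affect $J_4$, its Jones polynomial is

$$t^{-3/2}\,(-1+t-2t^2+t^3-2t^4+t^5).$$

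Dividing by $V_{U^2}=-t^{-1/2}(1+t)$ and putting $t=e^h$ gives

$$1-\frac{(t-1)^2(t^3-1)}{t(1+t)}=1-\tfrac32h^3-\tfrac32h^4+O(h^5).$$

So $J_4=-\frac32$, as predicted.

For an explicit counterexample to $(*)$ with $m=4$, take $L=L(\beta_5)$. Its longitudes lie in $G_L^{(6)}$, while $J_4(L)=-384$.

## 3. Comparison of the two families of invariants

For part b) we need one classical fact, due to Traldi [T] and Levine [Le]; see also [M-V]. *If the $\bar\mu$-invariants of length $\le r$ of an $s$-component link vanish, then its Conway polynomial is divisible by $z^{r(s-1)}$.* We use only the case $s=2$, $r=4$.

*Proof of Theorem 1.* a) Choose $k\ge1$ with $k+1\ge r$. Let $L$ be the split union of $L(\beta_k)$ and $n-2$ trivial circles. It is an $n$-component, $n$-bridge link.

The group $G_L$ is the free product of $G_{L(\beta_k)}$ and a free group, and the added longitudes are trivial. By Proposition 2.4, all longitudes lie in $G_L^{(r)}$. Adding split trivial circles does not change the ratio (1). So Proposition 2.5 gives $J_4(L)\ne0=J_4(U^n)$.

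b) For $m=0$ there is nothing to prove. For $m\ge1$ the linking numbers of $L$ vanish, and its components are unknotted. Hence the invariants of the first, third and fourth kinds in Proposition 1.2 agree on $L$ and $U^n$. This settles $m\le2$.

When $m=3$, each sublink $L_i\cup L_j$ has vanishing $\bar\mu$-invariants of length $\le4$. So $\nabla_3(L_i\cup L_j)=0$, and the invariants of the second kind agree as well.

Finally, each component of an $n$-component, $n$-bridge link has a single bridge, so it is unknotted. ∎

**Corollary 3.1.** *Statement $(*)$ holds for a pair $(n,m)$ if and only if $n=1$ or $m\le3$. The same is true with $m+2$ replaced by any integer $r\ge m+1$.*

*Proof.* A 1-bridge knot is trivial. For $n\ge2$, apply Theorem 1, noting that $J_4\in\mathcal F_m$ for every $m\ge4$. ∎

The case $r=m+1$ settles a question left open in the introduction of [K-L1].

**Remark 3.2.** The step of [K-L1] that fails is its Proposition 2.6, whose proof is referred to [K-L2]. It converts a commutator expression for a longitude into sets of crossing changes. For $n=2$, as applied in the proof of Theorem 3.1 there, it says that a link with longitudes in $G_L^{(m+2)}$ is $m$-trivial in Gusarov's sense. The link $L(\beta_{m+1})$ contradicts this for every $m\ge4$.

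The November 1999 version of [K-L2] states the underlying result with a weaker bound. Its Remark 2.13 also notes that deleting letters from a word need not have the same effect as switching the corresponding crossings. Theorem 1 a) shows that for plat-closures no bound tending to infinity is possible. We have not examined what this implies for the theorems of [K-L2] on Seifert surfaces.

**Remark 3.3.** The converse stated in [K-L1, Theorem 3.1 a)] fails too. The Borromean rings form a 3-component, 3-bridge link whose proper sublinks are trivial. By Proposition 1.2 they agree with $U^3$ on $\mathcal F_3$, although $\bar\mu(123)=\pm1$. This behavior of Brunnian links is known; see [H]. It does not conflict with [BN2] or [Li], where Milnor's invariants are shown to be of finite type as invariants of string links.
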